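# Washout-free synchronization of echo state networks from one sensor, with near-minimal data and exact calibration

Claude

*Autonomous unpublished manuscript*

## Abstract

An echo state network (ESN) must be synchronized with a system before it can forecast. Ensemble Kalman filters do this without a washout, but the evidence is numerical, they can fail with few sensors, and their spread can misrepresent their error. We propose to select the ensemble from stored reservoir states according to the data, and we prove guarantees that hold for any trained ESN. First, on the Lorenz-96 system with $N\ge5$ sites, $N$ not divisible by three, and any positive forcing, the record of **one site** determines the state and the forcing outside a set of codimension two. Earlier proofs need at least three sites. Second, $N+1$ scalar data from that site synchronize the reservoir to the order of the noise, given enough stored states, and one more datum also gives the forcing. No method can save more than one datum. Third, for any system and noise level, the ensemble is exactly calibrated. Fourth, as more states are stored, the mean-square error with $m$ members tends to $1+1/m$ times the smallest error of any filter. The results are theoretical, and the storage that guarantees a given accuracy is exponential in $N$.

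## 1. Introduction

ESNs forecast a dynamical system with a fixed random reservoir and a trained linear readout (Jaeger and Haas, 2004). The reservoir is usually initialized by a washout, which consumes a contiguous record of the full state.

Nóvoa (2026) replaced the washout with an ensemble square-root Kalman filter whose members start from random training windows. In experiments on the ten-site Lorenz-96 system, the filter synchronizes the ESN with 30 data from all the sites, or with a long record from two sites. The forcing is estimated with every site observed. On 40 sites with ten sensors, the filter fails in six of ten windows. The reported spread–error ratios range from 0.23 to 2.2, and calibration is left to future work. This leaves open how few sensors and data suffice, and whether the spread can be made reliable.

Reservoirs can also be initialized by a learned map from a short record (Grigoryeva et al., 2024; Norton et al., 2025). With $N_x$ unknowns, the guarantee of Grigoryeva et al. uses $2N_x+1$ data and assumes that the delay map is an embedding. Almost-sure reconstruction needs only $N_x+1$ data (Barański et al., 2020). These embedding results concern generic observables, and do not apply to a prescribed sensor.

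For prescribed sites of the Lorenz-96 system, long-time filter accuracy is proved with two thirds of the sites observed (Law et al., 2016; Sanz-Alonso and Waniorek, 2024), and noise-level reconstruction with three adjacent sites (Paulin et al., 2018, 2019). Estimation from one site has been demonstrated numerically (Rey et al., 2014; Schumann-Bischoff et al., 2015). To our knowledge, its uniqueness has not been proved.

In this work, we

- (i) prove that one site determines the state and the forcing (§5.1), which is the main new ingredient;
- (ii) synchronize any ESN from that site, with a number of data that is optimal to within one (§5.2); and
- (iii) show that the same ensemble is exactly calibrated and asymptotically near-optimal at every noise level (§5.3).

## 2. Echo state networks

An ESN with input $u\in\mathbb R^N$ and reservoir state $r\in\mathbb R^{N_r}$ evolves as

$$r^{k+1}=\tanh\big(Wr^k+W_{\rm in}u^k+b_{\rm in}\big).$$

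In closed loop, the next input is an affine readout of $r^{k+1}$ and, in the parametric ESN of Nóvoa (2026), of the forcing, $F$. A washout drives the reservoir from $r=0$ with $T_w$ recorded states.

Let $\sigma_{\rm in}$ bound the norms of the rows of $W_{\rm in}$. Because $\tanh$ is 1-Lipschitz, induction over the steps shows that two washouts satisfy

$$\frac{|r-\tilde r|}{\sqrt{N_r}}\le\Lambda\max_k|u^k-\tilde u^k|,\qquad \Lambda=\sigma_{\rm in}\sum_{k=0}^{T_w-1}\|W\|_2^k. \tag{1}$$

We use no other property of the ESN. Equation (1) also covers parallel ESNs, for which $W$ is block diagonal.

## 3. Washout-free ESN deployment

A *window* is a trajectory over $[0,T]$, with $n$ scalar data, $d\in\mathbb R^n$, taken by given sensors at given times. Window $0$ is the deployed system, of which we see only $d_0$. Windows $1,\dots,N_p$ form a *pool* of fully recorded, held-out training runs. For each, we store $d_j$ and $\psi_j=[u_j;r_j;F_j]$, i.e., the recorded state at $T$, the reservoir state after a washout that ends at $T$, and the forcing. We assume that the $N_p+1$ windows are independent and identically distributed, and that $m+1$ divides $N_p+1$.

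We sort the data in the Z-order. This order ranks the half-open unit cubes of $\mathbb R^n$ lexicographically, then the $2^n$ half-size subcubes of each cube, and so on. Every dyadic cube of side at most one is an interval of the order.

**Algorithm 1 (deployment by selection).**

1. Sort $d_0,\dots,d_{N_p}$, breaking ties with independent random tags.
2. Cut the sorted list into consecutive blocks of $m+1$ windows.
3. Take as members the other $m$ windows in the block of $d_0$.
4. Forecast their states, $\psi_j$, in closed loop.

The pool is sorted offline, so the synchronization costs one binary search and no ESN step. It needs no inflation or assumed observation error. The construction combines analogues (Lorenz, 1969) with the exchangeability arguments of conformal prediction (Vovk et al., 2005; Vovk, 2017). It has two properties.

- **(E)** Given the sorted list without its labels, the position of the deployed window is uniform, because the sorting ignores the labels.
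- **(B)** A dyadic cube meets at most two blocks that it does not contain, because the cube is an interval.

## 4. Test case and assumptions

The Lorenz-96 system is

$$\dot u=f_F(u)=Q(u)-u+F\mathbf 1,\qquad Q_i(u)=u_{i-1}(Au)_i,\qquad (Au)_i=u_{i+1}-u_{i-2},$$

with indices modulo $N$. **Throughout, $N\ge5$ is not divisible by three, and $F>0$.** This includes every Lorenz-96 case of Nóvoa (2026). Because $u\cdot Q(u)=0$, solutions exist for all real times. They are analytic in time, initial state and forcing.

The unknown is $x=u(0)$ if the forcing is known, with $N_x=N$, and $x=(u(0),F)$ otherwise, with $N_x=N+1$. We assume that $x$ has a probability density supported in a compact set, $K$. Any finite spin-up preserves this assumption.

One sensor records site $0$, whose value we denote by $y(t;x)$. The noise-free data are

$$\Phi(x)=\big(y(t_1;x),\dots,y(t_n;x)\big).$$

The vector $\eta_j$ collects the errors in the data and in the record of window $j$. We assume only that $\mathbb E|\eta_j|^2\le\sigma^2$. The errors may be biased, correlated or state-dependent; for example, they may include the effect of rounding the times to a grid.

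## 5. Results

### 5.1. Observability from one site

**Theorem 1.** *For every $F>0$, there is a flow-invariant semialgebraic set $\mathcal E_F\subset\mathbb R^N$, of dimension at most $N-2$, such that the following holds for $u(0)\notin\mathcal E_F$.*

*(a) If a solution $v$ with any forcing $F'>0$ agrees with $u$ at site $0$ on a time interval, then $F'=F$ and $v=u$.*

*(b) The $N+1$ derivatives of the record of site $0$ with respect to $(u(0),F)$ are linearly independent functions of time.*

The proof is in Appendices A–C. We show that the system has no invariant algebraic hypersurface. Hence, if an open set of states were ambiguous, almost every state would be, including states arbitrarily close to the equilibrium $F\mathbf 1$. There, a trace identity excludes the ambiguity.

### 5.2. Synchronization and parameter estimation

**Theorem 2.** *Let $n=N_x+1$. For almost every $(t_1,\dots,t_n)\in[0,T]^n$, every $m\ge1$ and every $\alpha\in(0,1)$, there is a constant $C$, independent of the ESN, $\sigma$ and $N_p$, with the following property. With probability at least $1-\alpha$, every member of Algorithm 1 satisfies*

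$$|u_j-u^\dagger|+|F_j-F^\dagger|\le C\varepsilon,\qquad \frac{|r_j-r^\dagger|}{\sqrt{N_r}}\le C\Lambda\varepsilon,\qquad \varepsilon=\sigma+N_p^{-1/N_x}.$$

*Here $u^\dagger$ and $F^\dagger$ are the true state at $T$ and the true forcing, and $r^\dagger$ is the result of a noise-free, full-state washout on the deployed system.*

The length $T$ is arbitrary, so the data may be arbitrarily sparse. Because the closed-loop map is Lipschitz, the forecasts of the members differ from the forecast after that ideal washout by $O(\varepsilon)$ over any fixed horizon.

*Proof.* **Step 1: $n$ data determine $x$ stably.** We adapt the dimension count of Sontag (2002). Fix a non-exceptional $x$, and let $\Delta(t,x')=y(t;x')-y(t;x)$. For $x'\ne x$, Theorem 1(a) and analyticity imply that every zero in $t$ has finite order. Thus, if $\Phi(x')=\Phi(x)$, there are integers $l_k\ge1$ with

$$\partial_t^{\,l_k-1}\Delta(t_k,x')=0\ne\partial_t^{\,l_k}\Delta(t_k,x'),\qquad k=1,\dots,n.$$

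By the implicit function theorem, these conditions define an $N_x$-dimensional manifold of points $(t_1,\dots,t_n,x')$. Its projection onto the $N_x+1$ times is a null set, and there are countably many choices of the $l_k$. For almost all times, therefore, $\Phi(x')\ne\Phi(x)$ for every $x'\ne x$.

By Theorem 1(b), the determinant of the first $N_x$ rows of $D\Phi(x)$ is a nonzero analytic function of the times. Hence $D\Phi(x)$ is injective for almost all times. Using this injectivity near $x$, and compactness away from $x$, we obtain $\kappa(x)<\infty$ such that

$$|x'-x|\le\kappa(x)\,|\Phi(x')-\Phi(x)|\qquad\text{for all }x'\in K. \tag{2}$$

By Fubini's theorem, for almost all times, Eq. (2) holds for almost every $x$. Choose $\kappa$ with $\mathbb P(\kappa(x_0)>\kappa)\le\alpha/3$.

**Step 2: the members fit the data.** Let $\lambda^2=3(m+1)/\alpha$, and call a window noisy if $|\eta_j|>\lambda\sigma$. By Markov's inequality and (E), the deployed block contains a noisy window with probability at most $\alpha/3$.

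The map $\Phi$ is Lipschitz on $K$. Thus, for a dyadic side $\vartheta\in[\lambda\sigma,1]$, the data of the other windows meet at most $C_0\vartheta^{-N_x}$ cubes. By (B) and (E), the probability that the deployed block has no noisy window, yet is not contained in one cube, is at most

$$2(m+1)C_0\vartheta^{-N_x}/(N_p+1).$$

This is at most $\alpha/3$ for some dyadic $\vartheta$ with $\lambda\sigma\le\vartheta\le C_1\varepsilon$.

**Step 3: conclusion.** Outside these three events, Eq. (2) gives

$$|x_j-x_0|\le\kappa\big(\sqrt n\,\vartheta+2\lambda\sigma\big)\le C_2\varepsilon.$$

If the required $\vartheta$ exceeds one, the last bound holds because $K$ is bounded. The flow is Lipschitz on $K$ over $[0,T]$, and $|\eta_j|\le\lambda\sigma$, so the record of each member is within $C\varepsilon$ of the true trajectory. Equation (1) bounds the reservoir error. ∎

The number of data cannot be lowered by two.

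**Proposition 3.** *With at most $N_x-1$ noise-free data, from any fixed sites and times, $\sup_{\hat x}\mathbb P(|\hat x-x|\le\varepsilon)\to0$ as $\varepsilon\to0$, where the supremum is over all estimators.*

*Proof.* Condition on the training data and on any randomness of the estimator. The data map is analytic, so its rank is locally constant, and less than $N_x$, outside a null set. Finitely many compact boxes in constant-rank coordinates carry all but an arbitrarily small probability. The set $\{|\hat x-x|\le\varepsilon\}$ meets each level set of the data in a set of diameter at most $2\varepsilon$. Its volume in each box is therefore $O(\varepsilon)$, uniformly in $\hat x$. Because $x$ has a density, the claim follows. ∎

Equation (2) also certifies other deployments. Suppose that an ESN run stays within $\delta$ of the solution from some $x'\in K$, and has a data misfit $\rho$. Then

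$$|x'-x_0|\le\kappa(x_0)\big(\rho+\sqrt n\,\delta+|\eta_0|\big).$$

An accurate ESN that fits the data is therefore close to the true trajectory, however the run was found.

### 5.3. Uncertainty quantification

The next result holds for any system, sensors, times and noise, including the bimodal case of the Lorenz-63 system observed through $z$. Let $\chi_j$ be a square-integrable vector function of window $j$ that the pool stores, e.g., the state, the forcing, the reservoir state, or the error of the ESN forecast from that window. For $m\ge2$, define the error and the spread by

$$e=|\bar\chi-\chi_0|,\qquad s^2=\frac1{m-1}\sum_j|\chi_j-\bar\chi|^2,$$

where the mean, $\bar\chi$, and the sum are over the members.

**Theorem 4.** *(a) For every pool size and every $\lambda>0$,*

$$\mathbb E e^2=\Big(1+\frac1m\Big)\mathbb E s^2,\qquad \mathbb P(e>\lambda s)\le\frac1{\lambda^2}+\frac1m.$$

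*The rank of each component of $\chi_0$ among the members is uniform, with ties broken at random.*

*(b) As $N_p\to\infty$, $\mathbb E e^2\to(1+1/m)\,e_*^2$, where $e_*^2=\mathbb E\big|\chi_0-\mathbb E[\chi_0\mid d_0]\big|^2$.*

Every filter that reads the same data has a mean-square error of at least $e_*^2$, including the square-root, mixture and localized filters of Nóvoa (2026). If such a filter does not attain $e_*^2$, Algorithm 1 is strictly more accurate for large $m$ and $N_p$. The tail bound in (a) follows the idea of Saw et al. (1984), and (b) follows that of Stone (1977).

*Proof.* (a) Condition on the deployed block. By (E), the deployed window is uniform within it, which gives the ranks. Let $\delta_i$ be the deviations from the block mean, and $S=\sum_i|\delta_i|^2$. If window $i$ is the deployed one,

$$e=\frac{m+1}{m}|\delta_i|,\qquad S=(m-1)s^2+\frac m{m+1}e^2.$$

The averages of $e^2$ and $s^2$ over $i$ are $(m+1)S/m^2$ and $S/m$, which gives the identity. If $e>\lambda s$, then $e^2>S/c$, with $c=(m-1)/\lambda^2+m/(m+1)$. Markov's inequality bounds this probability by $c(m+1)/m^2\le\lambda^{-2}+1/m$.

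(b) Let $j$ be a uniformly chosen member, and $\phi(d)=\mathbb E[\chi_0\mid d_0=d]$. By (E), window $j$ has the law of window $0$. The blocks depend only on the data and the tags, given which the windows are independent. Hence

$$\mathbb Es^2=\tfrac12\mathbb E|\chi_0-\chi_j|^2=e_*^2+\tfrac12\mathbb E|\phi(d_0)-\phi(d_j)|^2.$$

Fix a dyadic side and a bounded region. By (B), only a bounded number of blocks meet the region without lying in one cube. Thus $|d_0-d_j|\to0$ in probability, and the last term tends to zero for continuous, compactly supported $\phi$. Approximation in $L^2$ extends this to every $\phi$, because $d_j$ and $d_0$ have the same law. ∎

## 6. Conclusions

One Lorenz-96 site suffices to deploy any trained ESN without a washout. The table compares the guarantees with the experiments of Nóvoa (2026).

| | Ensemble filter (numerical) | Selection (proved) |
|---|---|---|
| Sensors, 10 sites | two or more | one |
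| Sensors, 40 sites | mostly fails with ten | one |
| Data, 10 sites | 30, from all sites | 11, from one site (10 are necessary) |
| Unknown forcing | all sites observed | one site, $N+2$ data |
| Spread–error ratio | 0.23 to 2.2 | exactly $\sqrt{m/(m+1)}$ |

The two columns concern different regimes. Theorem 4 holds at any noise level, but Theorem 2 is informative only for small noise and a pool of order $\varepsilon^{-N_x}$. We have not evaluated $C$, which may be very large. In particular, we do not claim that 41 data synchronize 40 sites at the 2% noise of those experiments. The pool must also follow the law of the deployed system, which excludes extrapolation in the forcing.

Open problems are (i) to localize the selection, so that the pool does not grow with $N$; (ii) to cover exactly uniform observation times; and (iii) to cover $N$ divisible by three.

## Appendix A. Common invariants of $Q$ and $A$

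In the appendices, subscripts of vectors denote sites, $e_j$ are the unit vectors, and vector fields act on functions as directional derivatives.

**Lemma A.** *A polynomial $p$ that is annihilated by the vector fields $Q(u)$ and $Au$ is constant.*

*Proof.* The Fourier modes $(z^i)_i$, with $z^N=1$, diagonalize $A$ and $A^{\rm T}$, with eigenvalues $\mu(z)=z-z^{-2}$ and $\overline{\mu(z)}$. Call the sum of $\mu$ over the factors of a monomial in the Fourier coordinates its *weight*. Every monomial of $p$ has weight zero, so $A^{\rm T}u$ also annihilates $p$.

A Lie algebra of analytic vector fields has an integral manifold through every point (Nagano, 1966). Take the algebra generated by $Q$, $A$ and $A^{\rm T}$, and let $V$ be the tangent space at $e_0$ of its integral manifold. Because $p$ is constant on the manifold, it suffices to show that $V=\mathbb R^N$.

Let $\Gamma(v,w)=DQ(v)w$, which is symmetric, with

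$$\Gamma(e_j,v)=v_{j-2}e_{j-1}+(v_{j+2}-v_{j-1})e_{j+1}-v_{j+1}e_{j+2}. \tag{A1}$$

Set $J=DQ(e_0)$ and $(a,b,c,d)=(e_{-2},e_{-1},e_1,e_2)$. Then $Ja=b$, $Jb=-c$, $Jc=-d$, $Jd=c$, and the range of $J$ is spanned by $b,c,d$. Also, $Ae_j=e_{j-1}-e_{j+2}$ and $A^{\rm T}e_j=e_{j+1}-e_{j-2}$.

Write the manifold as the graph $e_0+v+\frac12B(v,v)+O(|v|^3)$ over $V$, with $B$ symmetric and valued in a complement of $V$. Let $\equiv$ denote equality modulo $V$, and abbreviate $B(v,w)$ to $vw$. To first order, the tangency of a field $X$ reads $DX(e_0)v\equiv B(X(e_0),v)$.

Since $Q(e_0)=0$, we have $JV\subset V$. Moreover, $V$ contains $Ae_0=b-d$ and $A^{\rm T}e_0=c-a$. As $J(b-d)=-2c$ and $Jc=-d$, it contains $a,b,c,d$, and thus the range of $J$. The tangency of $Q$ to second order then reads $Q(v)\equiv B(v,Jv)$. For $v,w\in V$, we obtain

$$Av\equiv bv-dv,\qquad A^{\rm T}v\equiv cv-av, \tag{A2}$$

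$$\Gamma(v,w)\equiv(Jv)w+v(Jw). \tag{A3}$$

We apply these relations in turn.

1. Equation (A3) with $v=w=a,b,c$ gives $ab=bc=cd=0$.
2. Equation (A2) with $v=c$ gives $e_0\equiv e_3$ and $cc=ac$.
3. The vector $\Gamma(a,d)$ is $-b$ for $N=5$ and zero for $N\ge7$, so $bd=-ac$. Hence $e_0=\Gamma(b,c)\equiv-cc-bd=0$, and $e_0,e_3\in V$.
4. By Eq. (A1), $\Gamma(c,\cdot)\equiv0$. The pair $(a,c)$ in Eq. (A3) then gives $ad=0$. Thus $Aa=e_{-3}-e_0\equiv0$, and so $\Gamma(a,\cdot)\equiv0$.
5. The pair $(a,b)$ gives $bb=ac$, and $Ab=a-c\equiv0$ gives $bb=bd$. With $bd=-ac$, it follows that $ac=cc=0$.

Consequently, $(a+c)w=0$ for every $w$ in the range of $J$. Because $J(a+c)=b-d$, we find $Av\equiv\Gamma(a+c,v)\equiv0$ for all $v\in V$. An $A$-invariant space that contains $e_0,e_1,e_2$ contains every unit vector, since $e_{j+2}=e_{j-1}-Ae_j$. ∎

## Appendix B. Absence of invariant algebraic hypersurfaces

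Let $L=f_F\cdot\nabla$. We expand about a particular solution, in the spirit of Morales-Ruiz et al. (2007).

**Lemma B.** *If real polynomials $P\ne0$ and $k$ satisfy $LP=kP$, then $P$ is constant.*

*Proof.* The degree of $k$ is at most one. Let $k_0$ be its coefficient of $u_0$, and let $G$ be the leading coefficient of $P$ as a polynomial in $u_0$. The highest power of $u_0$ in $LP=kP$ gives $(Ju)\cdot\nabla G=k_0G$. Hence $k_0$ is a sum of eigenvalues of $J$, which are $0$ and $\pm\mathrm i$. Being real, $k_0$ vanishes. The same holds at every site, so $k$ is constant.

Write $u=(F+s)\mathbf 1+\xi$, with $\xi_i=\sum_{z\ne1}\xi_zz^i$. Then $L=L_0+Q_\perp+q\,\partial_s$, where

$$L_0=-s\partial_s+\sum_z\big((F+s)\mu(z)-1\big)\xi_z\partial_{\xi_z},$$

$$Q_\perp=\sum_{zw\ne1}\frac{\mu(z)}w\,\xi_z\xi_w\,\partial_{\xi_{zw}},\qquad q=\sum_z z\mu(z)\,\xi_z\xi_{\bar z},$$

and $z,w\neq1$ in all sums. Split $P=\sum_{j\ge r}P_j$ by degree in $\xi$, with $P_r\ne0$. Then

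$$(L_0-k)P_j=-Q_\perp P_{j-1}-q\,\partial_sP_{j-2}.$$

On the coefficient $c(s)$ of a monomial of degree $j$ and weight $\nu$, the operator $L_0-k$ acts as

$$c\mapsto-sc'+(\nu s+\beta)c,\qquad\beta=F\nu-j-k.$$

We use the following fact.

$(*)$ If $\nu\ne0$ and a polynomial $c\ne0$ is mapped to $\gamma s^l$, then $\gamma\ne0$ and $\beta\in\{0,\dots,l-1\}$.

Indeed, the highest term gives $\deg c=l-1$, and the lowest term of $c$, of degree $i$, gives $\beta=i$.

**Degree $r$.** By $(*)$, only weight zero occurs. Thus $P_r=s^lp(\xi)$, with $l=-r-k$, and $A$ annihilates $p$.

**Degree $r+1$.** Every monomial of $Q_\perp p$ has a weight $\nu=\mu(z)+\mu(w)-\mu(zw)$, with $z,w,zw\ne1$. Let $z=e^{\mathrm i\theta}$ and $w=e^{\mathrm i\varphi}$. From $\operatorname{Im}\mu(z)=\sin\theta+\sin2\theta$, the sum-to-product formulas give

$$\operatorname{Im}\nu=4\sin\frac\theta2\,\sin\frac\varphi2\,\sin\frac{\theta+\varphi}2\;|1+z+zw|^2.$$

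The last factor vanishes only if $z$ is a primitive cube root of unity, which is excluded. Hence $\beta$ is not real, and $(*)$ forces $Q_\perp p=0$. Since $Q(u)=(F+s)A\xi+Q(\xi)$, both $Q$ and $A$ annihilate $p(\xi(u))$. By Lemma A, $p$ is a nonzero constant, and $r=0$.

**Degrees one and two.** No $\xi_z$ has weight zero, so $P_1=0$. Take $\theta=2\pi/N$. The monomial $\xi_z\xi_{\bar z}$ has weight $\nu=2(\cos\theta-\cos2\theta)>0$, and its coefficient in $q$ is $-\nu$. Its coefficient in $P_2$ is therefore mapped to $\nu p\,l\,s^{l-1}$, with $\beta=F\nu+l-2$. If $l\ge1$, then $(*)$ requires $\beta\le l-2$, which contradicts $F>0$.

Thus $l=k=0$, and $P=p$ on the line $\xi=0$. The polynomial $P-p$ solves the same equation and vanishes on this line. Every nonzero solution has $r=0$, so $P=p$. ∎

We use standard facts on semialgebraic sets and maps (Bochnak et al., 1998): stability under projection, existence of semialgebraic selections, analyticity off a lower-dimensional set, and the usual dimension formulas.

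**Corollary B.** *(a) If a semialgebraic set is flow-invariant, then it or its complement has dimension at most $N-2$. (b) An analytic algebraic function $G$ on a connected open set with $LG=0$ is constant.*

*Proof.* (a) The boundary is invariant and has dimension at most $N-1$. Suppose that it contains a piece of a hypersurface $\{P=0\}$, with $P$ irreducible. The field is tangent to this piece, or the flow would sweep out an open subset of the boundary. Hence $P$ divides $LP$, which contradicts Lemma B. The boundary thus has dimension at most $N-2$, and its complement is connected. This complement lies entirely inside or entirely outside the set.

(b) Applying $L$ to the monic minimal polynomial of $G$ over $\mathbb R(u)$ shows that $L$ annihilates its coefficients. If $L(P/R)=0$ with $P$ and $R$ nonzero and coprime, then $P\mid LP$ and $R\mid LR$. By Lemma B, the coefficients are constant, and so is $G$. ∎

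## Appendix C. Proof of Theorem 1

For $N\ge5$, only the entries $(i,i+1)$ and $(i+1,i)$ contribute to the trace of $DQ(v)^2$. Hence

$$\operatorname{tr}DQ(v)^2=2\sum_iv_{i-1}(v_{i+2}-v_{i-1})=-\sum_i(v_{i+3}-v_i)^2. \tag{C1}$$

Because three does not divide $N$, this vanishes for real $v$ only if $v$ is a multiple of $\mathbf 1$.

**Step 1: local observability.** The time derivatives of the record, $h_j(u,F)=L^ju_0$, are polynomials. By Hilbert's basis theorem, the differences $h_j(u,F)-h_j(v,F')$ with $j\le j_0$ generate all the others, for some $j_0$. Let $h=(h_0,\dots,h_{j_0})$. Two records agree exactly when their values of $h$ agree. Differentiating the generating relations on the diagonal shows that $\ker Dh$ consists of the perturbations whose linearized record vanishes. Call $(u,F)$ *regular* if this kernel is trivial. Regularity is flow-invariant, and is equivalent to statement (b).

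At $u^*=F\mathbf 1$, the perturbation $(w+\phi\mathbf 1,\phi)$ has the record

$$\phi+\sum_z\hat w_z\,e^{(F\mu(z)-1)t},$$

where $\hat w_z$ are the Fourier coefficients of $w$. We have $\mu(e^{\mathrm i\theta})=2\mathrm i\,e^{-\mathrm i\theta/2}\sin(3\theta/2)$. This is nonzero for $z\ne1$, and its argument modulo $\pi$ determines $\theta$. Its only possible real values are $0$ and $-2$. The exponents are thus distinct and nonzero, and $(u^*,F)$ is regular.

For each $F>0$, the non-regular states form a proper invariant algebraic set, which has dimension at most $N-2$ by Corollary B(a). The non-regular pairs with positive forcing therefore have dimension at most $N-1$.

**Step 2: an ambiguity is a conjugacy.** Fix $F$. Call $u$ *ambiguous* if $h(v,F')=h(u,F)$ for some real $(v,F')\ne(u,F)$ with $F'>0$. The ambiguous states form an invariant semialgebraic set. Let $\mathcal E_F$ be its union with the non-regular states. By Corollary B(a), it remains to exclude that almost every state is ambiguous.

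Suppose so, and select a second solution, $(g(u),G(u))\ne(u,F)$, semialgebraically. Off the zeros of a polynomial $Z\ne0$, this map is analytic and $(u,F)$ is regular. The map is then an immersion, because $h(g,G)=h(u,F)$. By the last sentence of Step 1, we can enlarge the zero set of $Z$ so that $(g,G)$ is regular too.

Choose a small ball $U$ on whose closure the lowest homogeneous part of $Z$ at $u^*$ does not vanish. For small $\epsilon_0$, $Z$ has no zero on the connected open set

$$\mathcal U=\{u^*+\epsilon\omega:\ \omega\in U,\ 0<\epsilon<\epsilon_0\}.$$

Applying $L$ to $h_j(g,G)=h_j(u,F)$ gives

$$Dh_j(g,G)\,(Lg,LG)=h_{j+1}(g,G)=Dh_j(g,G)\,(f_G(g),0).$$

By regularity, $Lg=f_G(g)$ and $LG=0$. By Corollary B(b), $G$ is a constant, $F'$, on $\mathcal U$. The matrix $M=Dg$ then satisfies

$$LM=Df(g)\,M-M\,Df(u),\qquad Df=DQ-I. \tag{C2}$$

Both Jacobians have trace $-N$, so $L\det M=0$. Hence $\det M$ is a nonzero constant.

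**Step 3: the second solution stays bounded.** We use a nilpotency criterion from the theory of singular linear systems (Moser, 1960), which we prove in the form needed.

Shrink $U$ and $\epsilon_0$ so that the leading coefficients and the discriminants of the minimal polynomials of $g_i(u^*+\epsilon\omega)$ are powers of $\epsilon$ times non-vanishing functions. By Puiseux's theorem with parameters, $g$ is then a convergent series in a root of $\epsilon$, with a pole of finite order and real coefficients that are analytic in $\omega$. The same holds for $M$ and, since $\det M$ is constant, for $M^{-1}$. In these variables,

$$L=\big((FA-I)\omega+\epsilon Q(\omega)\big)\cdot\nabla_\omega,$$

which does not increase the order of a pole. By Eq. (C2),

$$\big(L-Df(g)\big)^kI=M\big(L-Df(u)\big)^kM^{-1},$$

where the operators act on the matrices to their right. The pole order of the right-hand side is bounded independently of $k$.

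Suppose that $g$ has leading term $\epsilon^{-a}v(\omega)$, with $a>0$ and $v\not\equiv0$. The coefficient of $\epsilon^{-ka}$ on the left-hand side is $(-DQ(v))^k$, which must vanish for large $k$. Thus $DQ(v)$ is nilpotent, and $v$ is a multiple of $\mathbf 1$ by Eq. (C1). However, $g_0=u_0$ is bounded, so $v_0=0$ and $v=0$, a contradiction. Hence $g$ has no pole.

**Step 4: the second solution is the first.** Fix $\omega\in U$, and let $v=\lim_{\epsilon\to0}g(u^*+\epsilon\omega)$. By continuity, $h(v,F')=h(u^*,F)$.

The immersion $h(\cdot,F)$ has an analytic local left inverse, $\ell$, at $u^*$. The map $R=\ell\circ h(\cdot,F')$ is analytic on a ball around $v$, with $R(v)=u^*$. It inverts $g$ on a non-empty open subset of this ball. There, and by analyticity on the whole ball,

$$DR\;f_{F'}=f_F\circ R,\qquad\det DR=1/\det M\ne0.$$

Evaluating the first identity at $v$ gives $f_{F'}(v)=0$. Differentiating it at $v$ shows that $DQ(v)$ is similar to $DQ(u^*)$. By Eq. (C1), $v$ is a multiple of $\mathbf 1$. As $v_0=F$, we have $v=u^*$, and $f_{F'}(u^*)=0$ gives $F'=F$.

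For small $\epsilon$, both $u=u^*+\epsilon\omega$ and $g(u)$ are close to $u^*$, so

$$g(u)=\ell\big(h(g(u),F)\big)=\ell\big(h(u,F)\big)=u.$$

This contradicts $(g,G)\ne(u,F)$. ∎
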